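\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\wP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dom}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\uR}{u_{\mathrm R}}
\newcommand{\upR}{u_{+,\mathrm R}}
\DeclareMathOperator{\supp}{supp}

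\title{Sharp Corner Asymptotics for the Stochastic Heat Equation on a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the solution to the stochastic heat equation on a bounded polygon into a regular part and corner singularities, for data in $L_p(L_q)$ with $2<p<\infty$, $2\le q<\infty$, or $p=q=2$. The coefficient of a singularity of degree $\lambda$ has paths in $F^{(1-\lambda)/2-1/q}_{p,q}(\R)$. The regular part belongs to $H^{(1-\rho)/2,p}(\R;H^{\rho,q})$ for all $0<\rho<2$, and a Besov estimate of order $-1/2$ holds at $\rho=2$ for non-resonant $q$. All these orders are optimal. For $p=q=2$ this settles the endpoint of Lindner's decomposition theorem: the coefficient always attains it, while the regular part attains it exactly when the data have logarithmic smoothness. For semilinear equations with Lipschitz coefficients we also prove that the singularity at a non-convex corner is almost surely present on every time interval, provided the range of the noise contains a function that dominates $r\sin(\pi\theta/\gamma)$ near the corner. No higher power of $r$ suffices.
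\end{abstract}

\section{Introduction}

Let $\dom\subset\R^2$ be a bounded polygon, convex or not, let $T>0$, and let $A=-\Delta$ carry the zero Dirichlet boundary condition. We consider
\begin{equation}\label{SHE}
\mathrm du(t)=[-Au(t)+f(t)]\dl t+g(t)\dl W(t),\quad t\in[0,T],\qquad u(0)=u_0,
\end{equation}
where $W$ is a sequence of independent Brownian motions and $f,g$ are predictable. The semilinear equation, with $f=F(u)$ and $g=G(u)$, is a special case. The corners of $\dom$ create singularities which limit the Sobolev regularity of $u$, and with it the rate of approximation on uniform grids. We ask how smooth the coefficients of these singularities are, how smooth the remainder is, and when the singularities actually occur.

In the \emph{deterministic} case the subject goes back to Kondratiev \cite{Kon}. Decompositions of the solution to the heat equation are due to Grisvard \cite{Gri87,Gri92,Gri95}; see De Coster and Nicaise \cite{DCN} for weighted $L_p$-spaces.

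In the \emph{stochastic} case such a decomposition was found by Lindner \cite{Lin}. Later work has mainly used weighted Sobolev spaces: see Cioica-Licht, Kim, Lee and Lindner \cite{CKLL}, Cioica-Licht, Kim and Lee \cite{CKL}, Cioica-Licht \cite{Cio}, Kim, Lee and Seo \cite{KLS}, and Cioica-Licht, Lorist and Werner \cite{CLW}. There the weights are chosen so that the solution space contains the singular functions, which are therefore not split off. The stochastic maximal regularity of van Neerven, Veraar and Weis \cite{NVW} applies on polygons, but it is expressed through the domains of powers of $A$, and these contain the singular functions as well. To our knowledge, \cite{Lin} has remained the best result on the decomposition itself.

To describe our results, suppose that there is just one non-convex corner, with angle $\gamma$. Put $\alpha=\pi/\gamma$ and $S=\eta(r)r^\alpha\sin(\alpha\theta)$, where $\eta$ is a cut-off function. Let $u_+$ be the solution to the semilinear equation, extended by zero to $\R$. According to \cite[Theorem~3.3]{Lin}, $u_+=\upR+\Phi*E_0\,S$ with an explicit kernel $E_0$, and
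\begin{equation}\label{old}
\upR\in L_2\big(\Omega;H^{-s}(\R;H^2(\dom))\big),\qquad \Phi\in L_2\big(\Omega;H^{(1-\alpha)/2-s}(\R)\big),\qquad s>1/2.
\end{equation}
The solution lacks $H^{1+\alpha}$-regularity on the event $\{\Phi\not\equiv0\}$. This event is shown in \cite{Lin} to have probability one for the linear equation with non-degenerate additive noise. We improve these statements as follows.
\begin{itemize}
\item \emph{The endpoint} (Corollary~\ref{cor}). We have $\Phi\in H^{-\alpha/2}(\R)$ and $\upR\in B^{-1/2}_{2,\infty}(\R;H^2)$. The first assertion in \eqref{old} holds with $s=1/2$ if and only if $u_0$ and $G(u)$ have logarithmic smoothness. Both parts of the decomposition are functions of time, and $u_0\in L_2(\Omega;L_2(\dom))$ suffices.
\item \emph{The full scale} (Theorem~\ref{main}). The decomposition holds for arbitrary predictable data in $L_p(L_q)$, in the whole range of $(p,q)$ covered by \cite{NVW}, and for all spatial orders in $(0,2)$ simultaneously. If $q>2/(1-\alpha)$, then $\Phi$ has positive regularity.
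\item \emph{Optimality} (Theorem~\ref{sharp}). For one fixed additive noise, every improvement of the time orders fails almost surely on every interval.
\item \emph{Presence of the singularity} (Theorem~\ref{present}). For arbitrary Lipschitz $F$ and $G$, a local condition on the range of $G$ implies $\supp\Phi=[0,T]$ almost surely. The vanishing order allowed by the condition is optimal.
\end{itemize}

The form of the singular part is Grisvard's, but our proof does not use the Laplace transform. We write the coefficient of $S$ as a telescoping sum of averages over dyadic annuli. The summands can be estimated on all fractional domains of $A$ by interpolation, and the annulus of radius $2^{-n}$ is then matched with the time frequency $4^n$. This is a trace argument; Triebel--Lizorkin spaces arise for the same reason in mixed-norm boundary value problems \cite{DHP}. Theorem~\ref{present} rests on Cameron--Martin shifts of the noise. It uses a finite-difference version of the principle that a Malliavin derivative vanishes on level sets, cf.\ \cite{BH}.

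Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:aux} contains three auxiliary estimates. The decomposition is proved in Section~\ref{sec:proof}, and Theorems~\ref{sharp} and~\ref{present} in Section~\ref{sec:lower}.

\medskip\noindent\textbf{Notation and Conventions.}
Spaces without a specified domain are taken over $\dom$, and $\|\cdot\|_q$ is the norm of $L_q$. We write $H^{\rho,q}=[L_q,W^{2,q}]_{\rho/2}$ for the Bessel potential spaces, and $H^{b,p}(\R;X)$ for the space with norm $\|J^by\|_{L_p(\R;X)}$, where $J^b=(1-\partial_t^2)^{b/2}$. An integrability index equal to $2$ is dropped from $H$. Let $(P_n)_{n\ge0}$ be a Littlewood--Paley decomposition in time, with $P_n$ localized at $|\xi|\sim4^n$ and $P_0$ at $|\xi|\lesssim1$. Then
\[
\|y\|_{F^b_{p,q}(\R)}=\|(4^{nb}P_ny)_n\|_{L_p(\R;\ell_q)},\qquad
\|y\|_{B^b_{p,q}(\R;X)}=\|(4^{nb}P_ny)_n\|_{\ell_q(L_p(\R;X))},
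\]
and $F^b_{p,2}(\R)=H^{b,p}(\R)$. Spaces on intervals are defined by restriction. The Hardy--Littlewood maximal operator in time is $\cM$; it is bounded on $L_p(\R;\ell_q)$ for $1<p,q<\infty$ (Fefferman--Stein). The data are real-valued, and spaces are complexified when necessary. The signs $\lesssim$ and $\simeq$ hide constants independent of the data and of the running indices.

\section{Setting and assumptions}\label{sec:setting}

\subsection{Stochastic heat equation}

The polygon $\dom$ is bounded, simply connected and Lipschitz. Its vertices are $V_j$ and its interior angles are $\gamma_j\in(0,2\pi)\setminus\{\pi\}$. On $L_q$, $2\le q<\infty$, the operator $A$ has domain $D(A)=\{v\in H^1_0\cap L_q:\Delta v\in L_q\}$. The process $W=(W_k)_{k\in\N}$ is a sequence of independent Brownian motions with respect to a complete, right-continuous filtration $(\cF_t)$. Every Hilbert space valued Wiener process can be expanded in such a sequence. We identify $L_2(\ell_2)$ with the Hilbert--Schmidt operators from $\ell_2$ to $L_2$.

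\begin{assumption}\label{ass}
Either $2<p<\infty$ and $2\le q<\infty$, or $p=q=2$. The processes $f$ and $g$ are predictable, $u_0$ is $\cF_0$-measurable and $L_q$-valued, and
\[
\cD:=\E\Big(\int_0^\infty\|A^{1/2}e^{-tA}u_0\|_q^p\dl t+\int_0^T\|f\|_q^p\dl t+\int_0^T\|g\|_{L_q(\ell_2)}^p\dl t\Big)<\infty .
\]
\end{assumption}

The first integral is $\frac12\|u_0\|_2^2$ if $p=q=2$. For $p>2$ it is equivalent to the $p$-th power of the norm in the trace space $(L_q,D(A))_{1/2-1/p,p}$. We set $f=g=0$ outside $(0,T)$ and continue the mild solution to all $t\in\R$ by
\begin{equation}\label{mild}
u(t)=e^{-|t|A}u_0+\int_{-\infty}^te^{-(t-s)A}f(s)\dl s+\int_{-\infty}^te^{-(t-s)A}g(s)\dl W(s).
\end{equation}
The last term equals $(\partial_t+A)^{-1}(g\dot W)$, where $g\dot W$ is the distributional derivative of $\int_{-\infty}^tg\dl W$. We put $u(\phi)=\int\phi u\dl t$ for test functions $\phi$.

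By the \emph{semilinear equation} we mean \eqref{SHE} with $f=F(u)$ and $g=G(u)$, where $F:L_2\to L_2$ and $G:L_2\to L_2(\ell_2)$ are globally Lipschitz and $u_0\in L_2(\Omega,\cF_0;L_2)$. Its solution exists, is unique pathwise and in law, and belongs to $L_2(\Omega;C([0,T];L_2))$; see \cite{DPZ}.

\subsection{Maximal regularity}

We use the following known facts for $p,q$ as in Assumption~\ref{ass}. The operator $A$ is invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/2$, so that $D(A^\vartheta)=[L_q,D(A)]_\vartheta$ \cite[Section~2.3]{NVW}. The operator $A(\partial_t+A)^{-1}$ is bounded on $L_p(\R;L_q)$ \cite{Weis}. By \cite[Theorem~1.1]{NVW},
\begin{equation}\label{SMR}
\E\|A^{1/2}(\partial_t+A)^{-1}(g\dot W)\|_{L_p(\R;L_q)}^p\lesssim\E\|g\|^p_{L_p(\R;L_q(\ell_2))}.
\end{equation}
By rescaling time, the last two bounds hold for $sA$ uniformly in $s>0$. Finally, for UMD spaces $X_0,X_1$ and $b=(1-\vartheta)b_0+\vartheta b_1$, we have \cite[Section~5.6]{HNVW}
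\begin{equation}\label{mixed}
H^{b_0,p}(\R;X_0)\cap H^{b_1,p}(\R;X_1)\hookrightarrow H^{b,p}(\R;[X_0,X_1]_\vartheta).
\end{equation}

\section{Main result}\label{sec:main}

Let $r$ be the distance to the set of vertices, and let $(r,\theta)$, $0<\theta<\gamma_j$, be polar coordinates near $V_j$. Choose $r_0$ so small that the discs of radius $2r_0$ around the vertices are disjoint and meet $\dom$ in sectors. Fix a smooth function $\eta$ with $\eta=1$ on $[0,r_1]$ and $\eta=0$ on $[r_0,\infty)$, where $0<r_1<r_0$. Put $\alpha_j=\pi/\gamma_j$ and
\begin{gather*}
\cN=\{\nu=(j,k):k\ge1,\ k\alpha_j<2\},\qquad\lambda_\nu=k\alpha_j,\\
\kappa_\nu=\frac{\lambda_\nu}2+\frac1q,\qquad\cN_q=\{\nu\in\cN:\kappa_\nu<1\}.
\end{gather*}
We call $q$ \emph{resonant} if some $\kappa_\nu$ equals $1$. There are finitely many resonant $q$, and $q=2$ is not one of them. The set $\cN_2$ consists of the pairs $(j,1)$ with $\gamma_j>\pi$. For $\nu=(j,k)\in\cN$ and $n\ge0$ define, in the coordinates at $V_j$,
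\begin{align*}
S_\nu^n&=\eta(2^nr)\,r^{\lambda_\nu}\sin(\lambda_\nu\theta),\qquad S_\nu=S^0_\nu,\\
c_\nu^n(v)&=\frac2{\gamma_j\log2}\int_{2^{-n-1}r_1}^{2^{-n}r_1}\int_0^{\gamma_j}r^{-\lambda_\nu}v(r,\theta)\sin(\lambda_\nu\theta)\dl\theta\,\frac{\mathrm dr}r .
\end{align*}
Then $c^n_\nu(S_\mu)=\delta_{\nu\mu}$. We write $c_\nu(v)=\lim_nc_\nu^n(v)$ when the limit exists. Grisvard's theorem \cite[Section~4.4, Theorem~4.4.3.7]{Gri85} states that
\begin{equation}\label{Gri}
D(A)=(W^{2,q}\cap H^1_0)\oplus\operatorname{span}\{S_\nu:\nu\in\cN_q\}\qquad\text{if $q$ is not resonant}.
\end{equation}
The projections are bounded by the closed graph theorem.

Let $E(t,r)=r^{-2}\psi(t/r^2)$, where $\psi\in C_0^\infty(0,\infty)$ has integral one. If $q=2$, we also allow $\psi(t)=\one_{t>0}(2\sqrt\pi)^{-1}t^{-3/2}e^{-1/(4t)}$. In that case $\hat\psi(\xi)=e^{-\sqrt{i\xi}}$, and $E$ is the kernel $E_0$ of \cite{Lin}. For $\Phi\in F^b_{p,q}(\R)$, the $L_q$-valued distribution $\Phi*E\,S_\nu$ is defined by requiring that its pairing with $\varphi\in L_{q'}$ be the convolution of $\Phi$ with the integrable function $\int_\dom E(\cdot,r)S_\nu\varphi\dl x$.

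\begin{thm}\label{main}
Let Assumption~\ref{ass} hold. Almost surely, $\Phi_\nu(\phi):=c_\nu(u(\phi))$ defines a tempered distribution for every $\nu\in\cN_q$, and
\[
u=\uR+\sum_{\nu\in\cN_q}\Phi_\nu*E\,S_\nu,
\]
where $\uR$ vanishes on $\partial\dom$ and the following estimates hold.
\begin{itemize}
\item[(i)] For every $\nu\in\cN_q$,
\[\E\|\Phi_\nu\|^p_{F^{1/2-\kappa_\nu}_{p,q}(\R)}\le C\cD .\]
\item[(ii)] For every $0<\rho<2$,
\[\E\|\uR\|^p_{H^{(1-\rho)/2,p}(\R;H^{\rho,q})}+\E\|r^{-\rho}\uR\|^p_{H^{(1-\rho)/2,p}(\R;L_q)}\le C\cD .\]
\item[(iii)] If $q$ is not resonant and $p>2$, then
\[\E\|\uR\|^p_{B^{-1/2}_{p,\infty}(\R;W^{2,q})}\le C\cD .\]
If $p=q=2$, then $\sup_n4^{-n}\,\E\|P_n\uR\|^2_{L_2(\R;H^2)}\le C\cD$.
\end{itemize}
The constants depend only on $p,q,\rho,T,\dom,\eta$ and $\psi$.
\end{thm}

None of the time orders can be raised, and the fine indices in (i) and (iii) cannot be lowered. Fix a disc $\cU$ whose closure lies in $\dom\cap\{r>r_0\}$, so that $u=\uR$ on $\cU$.

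\begin{thm}\label{sharp}
For every $2\le q<\infty$ there is a deterministic, time-independent $g\in L_q(\ell_2)$ such that the solution with $u_0=0$ and $f=0$ has the following properties. For each $0<\rho<2$, almost surely, on every open interval $I\subset(0,T)$,
\begin{align*}
\Phi_\nu&\notin B^{1/2-\kappa_\nu}_{1,\tilde q}(I)&&\text{for all }\nu\in\cN_q,\ 1\le\tilde q<q,\\
u&\notin B^{(1-\rho)/2}_{1,\tilde q}(I;H^{\rho,q}(\cU))&&\text{for all }1\le\tilde q<q,\\
u&\notin B^{-1/2}_{1,\tilde q}(I;W^{2,q}(\cU))&&\text{for all }1\le\tilde q<\infty.
\end{align*}
\end{thm}

\begin{rem}\label{rem}
\textbf{(i)} On bounded intervals $F^b_{p,\tilde q}\subset B^b_{1,\tilde q}$, so the first assertion also excludes $F^{1/2-\kappa_\nu}_{p,\tilde q}$ with $\tilde q<q$. The other two apply to any decomposition whose singular part vanishes on $\cU$.

\textbf{(ii)} Resonance obstructs $W^{2,q}$-regularity already in the elliptic problem. If $\kappa_\nu=1$, then $v=\log\log(3r_0/r)\,S_\nu$ lies in $D(A)$ and $c^n_\nu(v)\to\infty$. By \eqref{hardy} and \eqref{cn} below, $v$ is not in $W^{2,q}+\operatorname{span}\{S_\mu:\mu\in\cN\}$.

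\textbf{(iii)} For $\rho=1$, Theorem~\ref{main} bounds $r^{-1}\uR$ and $\nabla\uR$ in $L_p(L_q)$ for all $q\ge2$. The estimate of \cite{CKLL} for $u$ itself, with unweighted data and $p=q$, requires $q<2/(1-\alpha)$ at a non-convex corner.

\textbf{(iv)} Smoother noise shifts all time orders. Let $0<\beta\le1/2$ with $\beta<\kappa_\nu$ for all $\nu$, and suppose that $(A^\beta u_0,f,A^\beta g)$ satisfies Assumption~\ref{ass}. Then $\Phi_\nu\in F^{\beta+1/2-\kappa_\nu}_{p,q}(\R)$ and, for non-resonant $q$, $\uR\in H^{\beta-1/2,p}(\R;W^{2,q})$, with finite $p$-th moments. For $p=q=2$ and $\beta=1/2$ these are the spaces of Grisvard's deterministic theorem.

\textbf{(v)} For $p=2$ and general $g$, the supremum in Theorem~\ref{main}(iii) stands outside the expectation. We move it inside only when $g$ has some more integrability in time, as it does for the semilinear equation.
\end{rem}

We now return to the setting of \cite{Lin}. For $\gamma_j>\pi$ we abbreviate $S_j=S_{(j,1)}$ and $c_j=c_{(j,1)}$.

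\begin{cor}\label{cor}
Let $u$ solve the semilinear equation, and set $u_+=\one_{(0,T)}u$ and $\Phi_j=c_j(u_+)$. Then $\supp\Phi_j\subset[0,T]$ and $u_+=\upR+\sum_{\gamma_j>\pi}\Phi_j*E_0\,S_j$, where both parts belong to $L_2(\Omega\times\R;H^1_0)$. For $0<\rho<2$,
\begin{multline}\label{corest}
\E\Big(\sum_j\|\Phi_j\|^2_{H^{-\alpha_j/2}(\R)}+\|\upR\|^2_{H^{(1-\rho)/2}(\R;H^\rho)}+\|\upR\|^2_{B^{-1/2}_{2,\infty}(\R;H^2)}\Big)\\
\le C\,\E\Big(\|u_0\|_2^2+\|F(u)\|^2_{L_2(0,T;L_2)}+\|G(u)\|^2_{L_4(0,T;L_2(\ell_2))}\Big)<\infty.
\end{multline}
Moreover, with $L=\log(1+A)$, we have $\upR\in L_2(\Omega;H^{-1/2}(\R;H^2))$ if and only if
\begin{equation}\label{log}
\E\|L^{1/2}u_0\|_2^2+\E\int_0^T\|L^{1/2}G(u(t))\|^2_{L_2(\ell_2)}\dl t<\infty .
\end{equation}
\end{cor}

The Fourier transform $\hat\Phi_j(\xi)$ is the coefficient of $S_j$ in $\hat u_+(\xi)\in D(A)$. So these are the same objects as in \cite{Lin}, and \eqref{corest} implies \eqref{old}.

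For $\phi\in C_0^\infty(0,T)$ we have $u(\phi)\in D(A)$. Since $S_j\notin H^{1+\alpha_j}$ \cite[Theorem~1.4.5.3]{Gri85}, it follows from \eqref{Gri} that $u(\phi)$ is in $H^{1+\alpha_j}$ near $V_j$ exactly when $\Phi_j(\phi)=0$. The next theorem gives a condition which rules this out. We say that $v\in L_2$ is \emph{active at $V_j$} if the $L_2$-closure of the range of $G(v)$ contains a function $h$ such that
\begin{equation}\label{active}
h\ge r\sin(\alpha_j\theta)\quad\text{a.e.\ in some neighborhood of }V_j .
\end{equation}

\begin{thm}\label{present}
Let $u$ solve the semilinear equation and let $\gamma_j>\pi$. Almost surely, almost every $s\in(0,T)$ at which $u(s)$ is active at $V_j$ belongs to $\supp\Phi_j$.

In particular, suppose that every $v\in L_2$ is active at $V_j$. Then, almost surely, $\supp\Phi_j=[0,T]$, and there is no open interval $I\subset(0,T)$ on which $u$ is an $H^{1+\alpha_j}$-valued distribution.
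\end{thm}

\begin{ex}\label{ex}
\textbf{(i)} Every $v$ is active if all the operators $G(v)$ have dense range. The same is true for the noise $\sum_kg_k(x,u)\dl W_k$ if $g_1$ is bounded below by a positive constant for $x$ near $V_j$. A single Brownian motion thus suffices, whatever the Lipschitz drift.

\textbf{(ii)} Theorem~\ref{present} fails if $r$ is replaced by $r^\mu$ in \eqref{active}, for any $\mu>1$. Indeed, $h=\eta(r)r^\mu\sin(\alpha_j\theta)$ lies in $H^2\cap H^1_0$. Take $u_0=0$, $G(v)w=w_1h$ and $F(v)=\langle v,h\rangle Ah/\|h\|_2^2$. Then $u=W_1h$ and $\Phi_j=0$.

\textbf{(iii)} Let $u_0=0$ and let $|f|$ and $|g|_{\ell_2}$ be bounded. Then Theorem~\ref{main} applies for all $p,q>2$. By Sobolev embedding, $\Phi_{(j,1)}$ is H\"older continuous of every order below $(1-\alpha_j)/2$ at each non-convex corner. The negative order of $\Phi$ in \eqref{old} is thus due to noise concentrating at the corner, and not to the roughness of $W$ alone.
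\end{ex}

\section{Auxiliary results}\label{sec:aux}

\subsection{Fractional domains and corner coefficients}

For $0\le\rho\le2$ let $K_\rho$ be the Kondratiev space with norm $\sum_{|m|\le2}\|r^{|m|-\rho}D^mv\|_q$. Put $Y^\rho=[L_q,K_2]_{\rho/2}$ for $0<\rho<2$, and $Y^2=K_2$. These are UMD spaces, and for $0<\rho\le2$
\begin{equation}\label{KY}
K_\rho\hookrightarrow Y^\rho\hookrightarrow H^{\rho,q}\cap\{v:r^{-\rho}v\in L_q\}.
\end{equation}
The second embedding follows by interpolation. For the first, take a smooth positive $\tilde r\simeq r$ that equals $r$ near the vertices, and use the analytic family $z\mapsto e^{(z-\rho/2)^2}\tilde r^{\,2z-\rho}v$. We also have
\begin{equation}\label{hardy}
W^{2,q}\cap H^1_0\hookrightarrow K_2 .
\end{equation}
To see this, note that the derivative of $v$ in the direction of a side vanishes on that side. Poincar\'e's inequality on circular arcs bounds its $L_q$-norm with weight $r^{-1}$ near $V_j$ by $\|D^2v\|_q$. The two sides at $V_j$ span $\R^2$, so $r^{-1}\nabla v\in L_q$. The same inequality applied to $v$ gives $r^{-2}v\in L_q$.

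\begin{lem}\label{ell}
Let $0<\rho\le2$, $v\in D(A^{\rho/2})$ and $\nu\in\cN$.
\begin{itemize}
\item[(a)] If $\rho<2\kappa_\nu$, then $\|(2^{n(\rho-2\kappa_\nu)}c_\nu^n(v))_n\|_{\ell_q}\lesssim\|A^{\rho/2}v\|_q$.
\item[(b)] If $\rho>2\kappa_\nu$, then $c_\nu(v)$ exists and
\[|c_\nu(v)|+\|(2^{n(\rho-2\kappa_\nu)}(c_\nu-c_\nu^n)(v))_n\|_{\ell_q}\lesssim\|A^{\rho/2}v\|_q.\]
\item[(c)] If $\rho\ne2\kappa_\mu$ for all $\mu\in\cN$, then $\|v-\sum_{2\kappa_\mu<\rho}c_\mu(v)S_\mu\|_{Y^\rho}\lesssim\|A^{\rho/2}v\|_q$.
\end{itemize}
Moreover, for $\nu\in\cN_q$ and $v\in D(A)$,
\begin{equation}\label{moment}
|c_\nu(v)|\lesssim\|v\|_q^{1-\kappa_\nu}\|Av\|_q^{\kappa_\nu}.
\end{equation}
\end{lem}

\begin{proof}
Let $\dom^n$ be the part of $\dom$ where $2^{-n-1}r_1<r<2^{-n}r_1$. H\"older's inequality gives
\begin{equation}\label{cn}
|c_\nu^n(v)|\lesssim4^{n\kappa_\nu}\|v\|_{L_q(\dom^n)}.
\end{equation}
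The functions $S^n_\nu-S_\nu^{n+1}$ are supported where $r\simeq2^{-n}$, and their derivatives of order $m$ are $O(r^{\lambda_\nu-m})$. Hence, for $0\le\rho\le2$,
\begin{equation}\label{synth}
\Big\|\sum_{n\ge0}b_n(S_\nu^n-S_\nu^{n+1})\Big\|_{K_\rho}\lesssim\|(2^{n(\rho-2\kappa_\nu)}b_n)_n\|_{\ell_q}.
\end{equation}
Define
\[
Qv=\sum_{\nu\in\cN}\sum_{n\ge0}c_\nu^n(v)(S_\nu^n-S_\nu^{n+1}),\qquad d^0_\nu=c^0_\nu,\qquad d_\nu^n=c^n_\nu-c_\nu^{n-1}\quad(n\ge1).
\]
These operators do not depend on $q$. They satisfy $QS_\mu=S_\mu$, and $d^n_\nu(S_\mu)=0$ for $n\ge1$. We claim that
\begin{equation}\label{key}
\|v-Qv\|_{Y^\rho}+\sum_{\nu\in\cN}\|(2^{n(\rho-2\kappa_\nu)}d_\nu^n(v))_n\|_{\ell_q}\lesssim\|A^{\rho/2}v\|_q,\qquad0\le\rho\le2,
\end{equation}
where $Y^0=L_q$. For $\rho=0$ this follows from \eqref{cn} and \eqref{synth}.

Let $\rho=2$ and let $q$ be non-resonant. Let $v_{\mathrm R}$ be the $W^{2,q}$-component of $v$ in \eqref{Gri}. Then $v-Qv=v_{\mathrm R}-Qv_{\mathrm R}$, and $d_\nu^n(v)=d^n_\nu(v_{\mathrm R})$ for $n\ge1$. By \eqref{cn} and \eqref{hardy},
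\[\|(4^{n(1-\kappa_\nu)}c^n_\nu(v_{\mathrm R}))_n\|_{\ell_q}\lesssim\|r^{-2}v_{\mathrm R}\|_q\lesssim\|Av\|_q.\]
Together with \eqref{hardy} and \eqref{synth}, this gives \eqref{key}.

The case $\rho=2$ says that the maps $r^{|m|-2}D^m(1-Q)A^{-1}$, $|m|\le2$, are bounded on $L_q$, and that $h\mapsto(2^{n(2-\lambda_\nu)}d^n_\nu(A^{-1}h))_n$ maps $L_q$ boundedly into the $L_q$-space of the measure $\sum_n4^{-n}\delta_n$. By the Riesz--Thorin theorem it therefore holds for resonant $q$ as well. Complex interpolation in $\rho$ completes the proof of \eqref{key}.

Now (a) and (b) follow from $c_\nu^n=\sum_{i\le n}d_\nu^i$, from $c_\nu-c^n_\nu=\sum_{i>n}d_\nu^i$, and from Young's inequality for sequences. The function in (c) equals
\[
v-Qv+\sum_{2\kappa_\mu>\rho}\sum_nc^n_\mu(v)(S^n_\mu-S_\mu^{n+1})+\sum_{2\kappa_\mu<\rho}\sum_n(c^n_\mu-c_\mu)(v)(S^n_\mu-S_\mu^{n+1}),
\]
so (c) follows from \eqref{key}, \eqref{synth}, \eqref{KY}, (a) and (b). To obtain \eqref{moment}, sum the bound $|d^n_\nu(v)|\lesssim\min\{4^{n\kappa_\nu}\|v\|_q,\,4^{n(\kappa_\nu-1)}\|Av\|_q\}$ over $n$.
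\end{proof}

\subsection{Estimates for the singular part}

\begin{lem}\label{ext}
Let $\nu\in\cN_q$, $a\in\R$ and $\Phi\in F^{a-\kappa_\nu}_{p,q}(\R)$. Then
\begin{align*}
\|\Phi*E\,S_\nu\|_{H^{a-\rho/2,p}(\R;K_\rho)}&\lesssim\|\Phi\|_{F^{a-\kappa_\nu}_{p,q}(\R)},&&0<\rho<2\kappa_\nu,\\
\|\Phi*E\,S_\nu-\Phi S_\nu\|_{H^{a-\rho/2,p}(\R;K_\rho)}&\lesssim\|\Phi\|_{F^{a-\kappa_\nu}_{p,q}(\R)},&&2\kappa_\nu<\rho\le2.
\end{align*}
\end{lem}

\begin{proof}
By density we may assume that $\Phi$ is a Schwartz function. Write $\kappa=\kappa_\nu$ and $b=a-\rho/2$. Convolution with $E(\cdot,r)$ has the symbol $\hat\psi(r^2\xi)$. For every $i\ge0$,
\[
|(\xi\partial_\xi)^i\hat\psi(\xi)|\lesssim(1+|\xi|)^{-1},\qquad|(\xi\partial_\xi)^i(\hat\psi(\xi)-1)|\lesssim\min\{1,|\xi|\}^\tau,
\]
with $\tau=1$ for $\psi\in C_0^\infty$ and $\tau=1/2$ for $E=E_0$. In both cases $\kappa+\tau>1$, because $\kappa>1/2$ when $q=2$.

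Suppose that a symbol $m$ is supported where $|\xi|\simeq4^n$ and satisfies $|(\xi\partial_\xi)^im|\le B$ for $i\le2$. Its kernel is then $O(B4^n(1+4^n|t|)^{-2})$, so its convolution operator is pointwise dominated by $CB\cM$. For $0\le i\le2$ and $r\le r_0$ we obtain
\begin{align*}
|J^b(r\partial_r)^i[P_n\Phi*E(\cdot,r)]|&\lesssim4^{nb}(1+4^nr^2)^{-1}\cM P_n\Phi,\\
|J^b(r\partial_r)^i[P_n\Phi*E(\cdot,r)-P_n\Phi]|&\lesssim4^{nb}\min\{1,4^nr^2\}^\tau\cM P_n\Phi .
\end{align*}
For $n=0$ the second bound is obtained by splitting the symbol into pieces with $|\xi|\simeq4^k\lesssim1$ and summing the bounds $(4^kr^2)^\tau$. The first bound then follows from the second.

Put $y_n=4^{n(a-\kappa)}\cM P_n\Phi$. Apply $J^b$ to either function in the lemma, and consider the contribution of the annulus $2^{-l-1}r_0<r\le2^{-l}r_0$ to its $K_\rho$-norm at a fixed time. The factor $r^{\lambda_\nu-\rho}$ has $L_q$-norm $\simeq2^{l(\rho-2\kappa)}$ there. Hence the two contributions are bounded by constant multiples of
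\[
\sum_n4^{(n-l)(\kappa-\rho/2)}(1+4^{n-l})^{-1}y_n\quad\text{and}\quad\sum_n4^{(n-l)(\kappa-\rho/2)}\min\{1,4^{n-l}\}^\tau y_n,
\]
respectively. The first kernel is summable in $n-l$ if $0<\kappa-\rho/2<1$, and the second if $\kappa<\rho/2<\kappa+\tau$. Now apply Young's inequality in $\ell_q$ and then the Fefferman--Stein inequality.
\end{proof}

\subsection{Besov regularity of the noise}

The next lemma refines the martingale argument of Ondrej\'at and Veraar \cite[Section~3]{OV}. Their result of order $1/2$ assumes that the integrand is bounded in time.

\begin{lem}\label{noise}
Let $2\le q<\infty$, $2<p<\infty$, $2\le\tilde p\le p$ and $0<k<2p$. For predictable $g$ vanishing outside $(0,T)$,
\[\E\|g\dot W\|^k_{B^{-1/2}_{\tilde p,\infty}(\R;L_q)}\lesssim\E\|g\|^k_{L_p(0,T;L_q(\ell_2))}.\]
\end{lem}

\begin{proof}
Put $M(t)=\int_{-\infty}^tg\dl W$, $\Gamma=\|g\|_{L_q(\ell_2)}$ and
\[[M]=\sup_{h\neq0}|h|^{-1/2}\|M(\cdot+h)-M\|_{L_p(\R;L_q)}.\]
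If $\varphi_n$ is the kernel of $P_n$, then $P_n(g\dot W)=\int\varphi_n'(h)(M(\cdot-h)-M)\dl h$. The increment is supported in an interval of length $T+|h|$, so $\|P_n(g\dot W)\|_{L_{\tilde p}(\R;L_q)}\lesssim2^n[M]$. It remains to estimate $[M]$.

For a dyadic interval $I\subset[0,\infty)$ let $\E_I$ denote conditioning on $\cF_{\inf I}$, and set
\[
X_I=|I|^{1-p/2}\sup_{t\in I}\|M(t)-M(\inf I)\|_q^p,\qquad a_I=|I|^{1-p/2}\Big(\int_I\Gamma^2\dl t\Big)^{p/2}\le\int_I\Gamma^p\dl t .
\]
Then $[M]^p\lesssim\sup_{n\in\mathbb Z}\sum_{|I|=2^{-n}}X_I$. By the Burkholder inequality in $L_q$, we have $\E_IX_I\le C\,\E_Ia_I$ and $\E X_I^2\lesssim\E a_I^2$. With $\xi_I=X_I-Ca_I$ it follows that
\[
\sum_{|I|=2^{-n}}X_I\le C\|\Gamma\|_{L_p}^p+\sum_{|I|=2^{-n}}(\xi_I-\E_I\xi_I).
\]
The last sum consists of martingale differences. Bounding the supremum over $n$ by the $\ell_2$-norm gives
\[\E[M]^{2p}\lesssim\E\|\Gamma\|_{L_p}^{2p}+\E\sum_Ia_I^2.\]
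Let $m=(\cM\Gamma^2)^{p/2}$. For $t\in I$ we have $a_I\le\min\{|I|m(t),\|\Gamma\|_{L_p}^p\}$. Therefore
\[
\sum_Ia_I^2=\int\sum_{I\ni t}\frac{a_I^2}{|I|}\dl t\lesssim\|\Gamma\|_{L_p}^p\int m\dl t\lesssim\|\Gamma\|^{2p}_{L_p},
\]
where the last step uses $p/2>1$. Thus $\E[M]^{2p}\lesssim\E\|\Gamma\|^{2p}_{L_p}$.

Finally, stop $M$ when $\int_0^t\Gamma^p$ reaches $x^p$. This gives
\[\wP([M]>x)\le\wP(\|\Gamma\|_{L_p}\ge x)+Cx^{-2p}\,\E\min\{\|\Gamma\|_{L_p},x\}^{2p}.\]
Integration against $kx^{k-1}\dl x$ proves the lemma.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Regularity in the scale of the operator}

For the stochastic convolution and $\rho\le1$, the next lemma is \cite[Theorem~1.2]{NVW}. Related estimates for fractional integrals appear in \cite{DL}. We derive the whole range from \eqref{SMR}.

\begin{lem}\label{scale}
Under Assumption~\ref{ass},
\begin{equation}\label{scale1}
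\E\|u\|^p_{H^{(1-\rho)/2,p}(\R;D(A^{\rho/2}))}\lesssim\cD,\qquad0<\rho<2.
\end{equation}
If $p>2$, then $\E\|Au\|^p_{B^{-1/2}_{p,\infty}(\R;L_q)}\lesssim\cD$. If $p=2$, then $\E\|P_nAu\|^2_{L_2(\R;L_2)}\lesssim4^n\cD$.
\end{lem}

\begin{proof}
We treat the three terms of \eqref{mild} separately.

\emph{The drift term.} By maximal regularity and \eqref{mixed}, it belongs to $H^{1-\rho/2,p}(\R;D(A^{\rho/2}))$ for $0\le\rho\le2$. This is more than we need.

\emph{The stochastic term.} Put $R_s=sA(\partial_t+sA)^{-1}$ and $U_s=(sA)^{1/2}(\partial_t+sA)^{-1}H$, where $H=g\dot W$. The operators $R_s$ are uniformly bounded, and $\E\|U_s\|^p_{L_p(\R;L_q)}\lesssim\cD$ uniformly in $s$ by \eqref{SMR}. For $0<b<1/2$ we have
\begin{align}
\tfrac\pi{\sin\pi b}\,\partial_t^{-b}A^bU_1&=\int_0^1s^{-b-1/2}R_1U_s\dl s+\int_1^\infty s^{-b-1}R_sU_1\dl s,\label{st1}\\
\tfrac\pi{\sin\pi b}\,\partial_t^{b}A^{-b}U_1&=\int_0^1s^{b-1}(1-R_s)U_1\dl s+\int_1^\infty s^{b-3/2}(1-R_1)U_s\dl s.\label{st2}
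\end{align}
Indeed, pair with an eigenfunction of $A$ with eigenvalue $\mu$, and take the Fourier transform in $t$. With $z=i\xi/\mu$, the two identities reduce to
\[
\tfrac\pi{\sin\pi b}\,z^{-b}=\int_0^\infty\frac{s^{-b}}{z+s}\dl s,\qquad\tfrac\pi{\sin\pi b}\,z^{b}=\int_0^\infty\frac{s^{b-1}z}{z+s}\dl s .
\]
All four integrals in \eqref{st1} and \eqref{st2} converge absolutely in $L_p(\Omega\times\R;L_q)$. By Mikhlin's theorem, \eqref{st1} controls $A^bU_1$ in $H^{-b,p}(\R;L_q)$. Likewise \eqref{st2}, together with $\|A^{-b}U_1\|_q\lesssim\|U_1\|_q$, controls $A^{-b}U_1$ in $H^{b,p}(\R;L_q)$. This is \eqref{scale1} for $\rho=1\pm2b$, and $\rho=1$ is \eqref{SMR}.

The operator $R_1$ commutes with $P_n$. So for $p>2$ the endpoint estimate follows from Lemma~\ref{noise}. For $p=2$, It\^o's isometry gives $\E\|P_nH\|^2_{L_2(\R;L_2)}\lesssim4^n\cD$.

\emph{The initial term.} Let $u^0(t)=e^{-|t|A}u_0$. Then $A^{-1/2}u^0\in W^{1,p}(\R;L_q)\cap L_p(\R;D(A))$, and \eqref{mixed} yields \eqref{scale1} for $\rho\le1$. For $\rho>1$, write $u^0$ as the sum of $(\partial_t+A)^{-1}H$, where now $H=\delta_0u_0$, and its reflection in time. In this case $\|U_s\|_{L_p(\R;L_q)}=s^{1/2-1/p}\|U_1\|_{L_p(\R;L_q)}$. Hence \eqref{st1} converges for all $0<b<1-1/p$, which covers $1<\rho<2$.

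If $p>2$, we may also take $b=1/2$, and so $Au^0\in H^{-1/2,p}(\R;L_q)\hookrightarrow B^{-1/2}_{p,\infty}(\R;L_q)$. If $p=2$, we use $\|P_n\delta_0\|_{L_2(\R)}\simeq2^n$ instead.
\end{proof}

\subsection{Pathwise decomposition}

\begin{prop}\label{path}
Let $a\in\R$ and $0<\rho_0<\rho_1\le2$, with $\rho_0<2\kappa_\nu<\rho_1$ for all $\nu\in\cN_q$, and with $\rho_1<2$ if $q$ is resonant. Suppose that
\[w\in H^{a-\rho_0/2,p}(\R;D(A^{\rho_0/2}))\cap H^{a-\rho_1/2,p}(\R;D(A^{\rho_1/2})).\]
Then $\Phi_\nu:=c_\nu(w)\in F_{p,q}^{a-\kappa_\nu}(\R)$ for $\nu\in\cN_q$, and
\[w_{\mathrm R}:=w-\sum_{\nu\in\cN_q}\Phi_\nu*E\,S_\nu\in H^{a-\rho/2,p}(\R;Y^\rho),\qquad\rho_0\le\rho\le\rho_1.\]
The corresponding norms are bounded by a constant times the norm of $w$.
\end{prop}

\begin{proof}
Fix $\nu\in\cN_q$ and define
\[y^0_n=2^{n(\rho_0-2\kappa_\nu)}c^n_\nu(w),\qquad y^1_n=2^{n(\rho_1-2\kappa_\nu)}(c_\nu-c_\nu^n)(w).\]
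By Lemma~\ref{ell}(a) and (b), $y^i=(y^i_n)_n$ belongs to $H^{b_i,p}(\R;\ell_q)$, where $b_i=a-\rho_i/2$. Since $\Phi_\nu=c^n_\nu(w)+(c_\nu-c^n_\nu)(w)$ for every $n$,
\[
4^{n(a-\kappa_\nu)}|P_n\Phi_\nu|\le\sum_{i=0,1}4^{nb_i}|P_ny^i_n|\lesssim\sum_{i=0,1}\cM(J^{b_i}y_n^i).
\]
The Fefferman--Stein inequality now gives the estimate for $\Phi_\nu$.

For $\rho=\rho_0$, the sum in Lemma~\ref{ell}(c) is empty. Thus $w\in H^{b_0,p}(\R;Y^{\rho_0})$, and each $\Phi_\nu*E\,S_\nu$ lies in the same space by Lemma~\ref{ext} and \eqref{KY}. For $\rho=\rho_1$ we write
\begin{equation}\label{split}
w_{\mathrm R}=\Big(w-\sum_{\nu\in\cN_q}c_\nu(w)S_\nu\Big)-\sum_{\nu\in\cN_q}\big(\Phi_\nu*E\,S_\nu-\Phi_\nu S_\nu\big),
\end{equation}
and apply Lemma~\ref{ell}(c) and the second estimate of Lemma~\ref{ext}. The intermediate values of $\rho$ follow from \eqref{mixed} and reiteration.
\end{proof}

\subsection{Combining the results}

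\begin{proof}[Proof of Theorem~\ref{main} and Remark~\ref{rem}(iv)]
By Lemma~\ref{scale}, we can apply Proposition~\ref{path} to almost every path of $u$, with $a=1/2$, $\rho_0$ close to $0$ and $\rho_1<2$ close to $2$. Together with \eqref{KY}, this gives (i) and (ii). Both terms in \eqref{split} have zero trace on $\partial\dom$. This is clear for $D(A)$-valued $w$ and Schwartz functions $\Phi_\nu$, and it passes to the limit because $\rho_1>1$.

For (iii) we use \eqref{split} again. By Lemma~\ref{ell}(c) with $\rho=2$, the first term is the image of $Au$ under a bounded operator from $L_q$ to $W^{2,q}$. So Lemma~\ref{scale} applies to it. By (i) and Lemma~\ref{ext}, the second term lies in $L_p(\Omega;H^{-1/2,p}(\R;K_2))$, and $H^{-1/2,p}\hookrightarrow B^{-1/2}_{p,\infty}$.

For Remark~\ref{rem}(iv), apply \eqref{scale1} to the data $(A^\beta u_0,0,A^\beta g)$, and use maximal regularity for the drift. This gives $u\in H^{\beta+(1-\rho)/2,p}(\R;D(A^{\rho/2}))$ for $2\beta<\rho\le2$. Now apply Proposition~\ref{path} with $a=\beta+1/2$ and $\rho_0$ close to $2\beta$, taking $\rho_1=2$ if $q$ is not resonant.
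\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $p=q=2$, $f=F(u)$ and $g=G(u)$. Multiplication by $\one_{(0,T)}$ is bounded on Hilbert space valued $H^b(\R)$ for $|b|<1/2$, so $u_+$ satisfies \eqref{scale1}. Proposition~\ref{path} gives the decomposition and the first two estimates in \eqref{corest}. The zero trace follows as above, and $\rho=1$ gives the assertion about $H^1_0$. The support of $\Phi_j$ is contained in that of $u_+$. Next,
\begin{equation}\label{uplus}
(\partial_t+A)u_+=f+g\dot W+\delta_0u_0-\delta_Tu(T).
\end{equation}
We use Lemma~\ref{noise} with $p=4$ and $\tilde p=k=2$, the fact that $\delta_0\in B^{-1/2}_{2,\infty}(\R)$, and the bound $\E\|u(T)\|_2^2\lesssim\cD$. They control the right side of \eqref{uplus}, and hence $Au_+$, in $B^{-1/2}_{2,\infty}(\R;L_2)$. The third estimate in \eqref{corest} now follows from \eqref{split}.

In \eqref{split} the second term lies in $L_2(\Omega;H^{-1/2}(\R;H^2))$, and $\Phi_j\in L_2(\Omega;H^{-1/2}(\R))$. By \eqref{Gri}, $\upR$ therefore lies in $L_2(\Omega;H^{-1/2}(\R;H^2))$ if and only if $Au_+$ lies in $L_2(\Omega;H^{-1/2}(\R;L_2))$. Expand \eqref{uplus} in eigenfunctions of $A$ and use
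\[
\int_\R\frac{\mu^2}{\xi^2+\mu^2}\,\frac{\mathrm d\xi}{(1+\xi^2)^{1/2}}\simeq\log(1+\mu),\qquad\mu\in\sigma(A).
\]
The contribution of $f$ is finite. So is that of $u(T)$, because $\sup_t\E\|g(t)\|_{L_2(\ell_2)}^2<\infty$ and \eqref{mild} give $u(T)\in L_2(\Omega;D(A^{1/4}))$. The remaining two terms are orthogonal in $L_2(\Omega)$. By It\^o's isometry, their contribution is comparable to the left side of \eqref{log}.
\end{proof}

\section{Optimality and presence of the singularity}\label{sec:lower}

\subsection{Proof of Theorem~\ref{sharp}}

Fix a nonzero real function $\chi\in C_0^\infty(\R^2)$. For $n\ge n_1\ge2$, with $n_1$ large, choose points $x_n$ such that the functions $\chi_n=\chi(2^n(\cdot-x_n))$ have disjoint supports in $\cU$. Define
\[
w_n=\sum_{\nu\in\cN_q}4^{n(\kappa_\nu-1)}S_\nu^n+4^{n(1/q-1)}\chi_n,\qquad a_n=(n\log^2n)^{-1/q},\qquad g=(a_nAw_n)_{n\ge n_1}.
\]
By scaling,
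\[\|w_n\|_q\lesssim4^{-n},\qquad\|Aw_n\|_q\simeq\|Aw_n\|_{L_q(\cU)}\simeq1,\qquad c_\nu(w_n)=4^{n(\kappa_\nu-1)}.\]
The supports of the functions $Aw_n$ have bounded overlap, so $g\in L_q(\ell_2)$.

Take a nonzero real $\phi\in C_0^\infty(-1,1)$ with mean zero, and put $\phi_m=4^m\phi(4^m\cdot)$. Let $4^{-m}<t<T-4^{-m}$. Since $(\partial_t+A)^{-1}A=1-\partial_t(\partial_t+A)^{-1}$, we have
\[
\phi_m*u(t)=\sum_na_n(\xi_nw_n-z_n),
\]
where
\[
\xi_n=\int_0^T\phi_m(t-s)\dl W_n(s),\qquad z_n=\int_0^T\cK(t-s)w_n\dl W_n(s),
\]
and $\cK(t)=\int_0^\infty\phi_m'(t-s)e^{-sA}\dl s$. The summands are independent and centered, and $\E|\xi_n|\simeq2^m$. Analyticity of the semigroup and the identity $A\cK=\phi_m'-\cK'$ give
\[\|\cK(t)\|\lesssim\min\{4^m,|t|^{-1}\},\qquad\|A\cK(t)\|\lesssim\min\{4^m,|t|^{-1}\}^2.\]
As $L_q$ has type $2$, it follows that
\begin{equation}\label{zn}
\E\|z_n\|_q\lesssim2^m4^{-n},\qquad\E\|Az_n\|_q\lesssim2^m4^{m-n}.
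\end{equation}
By Jensen's inequality, omitting summands does not increase the expectation of a seminorm. We use this three times.

First, \eqref{moment} and \eqref{zn} give $\E|c_\nu(z_n)|\lesssim2^m4^{m\kappa_\nu-n}$, whereas $\E|c_\nu(\xi_nw_n)|\simeq2^m4^{n\kappa_\nu-n}$. Keep only the summand $n=m+n_0$, with $n_0$ a large constant. Then
\begin{equation}\label{low1}
4^{m(1/2-\kappa_\nu)}\,\E|\phi_m*\Phi_\nu(t)|\gtrsim a_{m+n_0}.
\end{equation}

Second, let $\pi_n(v)=4^{-n/q}\int v\,\Delta\chi_n\dl x$. Then $|\pi_n(v)|\lesssim\|v\|_{L_q(\cU)}$ and, after integrating by parts, $|\pi_n(v)|\lesssim4^{-n}\|\Delta v\|_{L_q(\cU)}$. By interpolation, $|\pi_n(v)|\lesssim2^{-n\rho}\|v\|_{H^{\rho,q}(\cU)}$. Moreover $|\pi_n(w_n)|\simeq4^{-n}$, while $\E|\pi_n(z_n)|\lesssim2^m4^{m-2n}$. The choice $n=m+n_0$ now gives
\begin{equation}\label{low2}
4^{m(1-\rho)/2}\,\E\|\phi_m*u(t)\|_{H^{\rho,q}(\cU)}\gtrsim a_{m+n_0}.
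\end{equation}

Third, keep all summands with $n\ge m$. The functions $Aw_n$ have disjoint supports in $\cU$, so for large $m$
\begin{equation}\label{low3}
2^{-m}\,\E\|\phi_m*\Delta u(t)\|_{L_q(\cU)}\ge C^{-1}\Big(\sum_{n\ge m}a_n^q\Big)^{1/q}-Ca_m\gtrsim(\log m)^{-1/q}.
\end{equation}

Now let $I'$ be a compact subinterval of $I$ of positive length. If $y\in B^b_{1,\tilde q}(I;X)$ with $|b|<1$, then, for $m_0$ large,
\begin{equation}\label{semi}
\big\|\big(4^{mb}\|\phi_m*y\|_{L_1(I';X)}\big)_{m\ge m_0}\big\|_{\ell_{\tilde q}}<\infty .
\end{equation}
This follows by extending $y$ to $\R$ and using $\|\phi_m*P_ny\|_{L_1}\lesssim4^{-|m-n|}\|P_ny\|_{L_1}$. In each of the three cases of the theorem, the left side of \eqref{semi} is a measurable seminorm of a Gaussian process. By \eqref{low1}--\eqref{low3} and Minkowski's inequality, its expectation is infinite. By the Gaussian zero--one law and Fernique's theorem \cite{Bog}, it is then infinite almost surely. Countably many choices of $I'$ and $\tilde q$ suffice. \qed

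\subsection{Proof of Theorem~\ref{present}}

Throughout, $q=2$, $c=c_j$, $\alpha=\alpha_j$, $\kappa=(1+\alpha)/2$, $S^n=S^n_{(j,1)}$ and $\|\cdot\|=\|\cdot\|_2$. All functions are real.

\medskip\noindent\emph{Step 1: The response functional.} For $h\in L_2$ put
\[\Lambda(t)h=c\Big(\int_0^te^{-\sigma A}h\dl\sigma\Big)=c\big(A^{-1}(1-e^{-tA})h\big).\]
This is continuous in $t$. By \eqref{moment}, $|\Lambda(t)h|\lesssim t^{1-\kappa}\|h\|$. For $h\in D(A)$ we have $\Lambda(t)h=O(t)$, so by density
\begin{equation}\label{weak0}
t^{\kappa-1}\Lambda(t)h\to0\quad\text{as }t\to0,\qquad h\in L_2 .
\end{equation}
We claim that
\begin{equation}\label{resp}
\liminf_{t\to0}t^{\kappa-2}\Lambda(t)h>0\quad\text{if $h$ satisfies \eqref{active}}.
\end{equation}
Suppose that \eqref{active} holds on the sector $\dom_\varrho$ of radius $\varrho$ at $V_j$. Split $h=h_1+h_2$ with $h_1=h\one_{\dom_\varrho}$. The functional $\Lambda(t)$ is positive, because the semigroup and the averages $c^n_{(j,1)}$ are. By \eqref{moment} and $\|S^n\|\simeq4^{-n\kappa}$,
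\[\Lambda(t)AS^n=1-c(e^{-tA}S^n)\ge1-C(4^nt)^{-\kappa}.\]
Choose $n$ with $R\le4^nt<4R$, where the constant $R$ is so large that the right side is at least $1/2$. The function $AS^n$ is supported where $r\simeq2^{-n}$, and $|AS^n|\lesssim2^{n(3-\alpha)}r\sin(\alpha\theta)$. For small $t$ it follows that $\Lambda(t)h_1\gtrsim2^{-n(3-\alpha)}\simeq t^{2-\kappa}$.

Next let $y=\int_0^te^{-\sigma A}h_2\dl\sigma$. By the Gaussian bound for the heat kernel, both $y$ and $Ay=h_2-e^{-tA}h_2$ are $O(t^2)$ in $L_2(\dom_{\varrho/2})$. Let $\tilde\eta$ be a radial cut-off which is supported in this sector and equals one near $V_j$. Caccioppoli's inequality gives $|c(y)|=|c(\tilde\eta y)|\lesssim\|A(\tilde\eta y)\|=O(t^2)$. This proves \eqref{resp}.

\medskip\noindent\emph{Step 2: Shifting the noise.} Fix $0<s<s+t\le T$, and set
\[Z=c\Big(\int_s^{s+t}u\dl\sigma\Big),\qquad N=N_{s,t}=\{Z=0\}.\]
Fix also $w\in\ell_2$ and $0<\tau<t$, and put $\iota=\tau^{-1}\one_{[s,s+\tau]}$. For $\eps>0$ with $\eps|w|\le\tau$, let $u^\eps$ solve the semilinear equation driven by $W+\eps w\int_0^\cdot\iota\dl\sigma$, and define $Z^\eps$ accordingly. The process $Y=(u^\eps-u)/\eps$ vanishes on $[0,s]$ and satisfies
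\[\mathrm dY=(-AY+\iota\,G(u)w+f_1+f_2)\dl\sigma+g_1\dl W,\]
where
\[f_1=\frac{F(u^\eps)-F(u)}\eps,\qquad g_1=\frac{G(u^\eps)-G(u)}\eps,\qquad f_2=\eps\iota\,g_1w.\]
The norms of $f_1$ and $g_1$ are at most $C\|Y\|$, and $\|f_2\|\le C\eps|w|\tau^{-1}\|Y\|$. For $B\in\cF_s$, Gronwall's lemma gives
\begin{equation}\label{gron}
\sup_\sigma\E\one_B\|Y(\sigma)\|^2\le C\sup_{s\le\sigma\le s+\tau}\E\one_B\|G(u(\sigma))w\|^2.
\end{equation}
Here and below, $C$ depends only on $T$, $\dom$, $\eta$ and the Lipschitz constants. By the stochastic Fubini theorem,
\begin{equation}\label{X}
\frac{Z^\eps-Z}\eps=\int_s^{s+t}\Lambda(s+t-\sigma)\big[(\iota\,G(u)w+f_1+f_2)\dl\sigma+g_1\dl W(\sigma)\big].
\end{equation}
This is bounded in $L_2(\Omega)$ as $\eps\to0$. In particular $Z^\eps\to Z$ in probability, and so $\wP(Z^\eps=0,\,Z\neq0)\to0$.

By Girsanov's theorem and uniqueness in law, there are measures $\wP^\eps$, converging to $\wP$ in total variation, under which $Z^\eps$ has the law of $Z$. Hence $\wP(Z^\eps=0)\to\wP(N)$. It follows that $\wP(N\cap\{Z^\eps\ne0\})\to0$. By the Cauchy--Schwarz inequality,
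\begin{equation}\label{local}
\lim_{\eps\to0}\E\big[\one_{B\cap N}(Z^\eps-Z)/\eps\big]=0 .
\end{equation}

\medskip\noindent\emph{Step 3: The basic inequality.} Fix $h\in L_2$. The difference quotients
\[F^\eps_h=\frac{F(u+\eps h)-F(u)}\eps,\qquad G_h^\eps=\frac{G(u+\eps h)-G(u)}\eps\]
are bounded. Along a sequence $\eps\to0$ that depends only on $h$, they converge weakly in $L_2(\Omega\times(0,T))$ to predictable processes $F_h$ and $G_h$. From now on $\eps$ runs through this sequence. Define
\begin{align*}
o_h(t)&=\sup_{\sigma\le t}\|e^{-\sigma A}h-h\|^2+t(1+\|h\|)^2,\\
e_h(s,t)&=o_h(t)+t^{2\kappa-3}\int_s^{s+t}\Big(|\Lambda(s+t-\sigma)F_h(\sigma)|^2+|\Lambda(s+t-\sigma)G_h(\sigma)|_{\ell_2}^2\Big)\dl\sigma .
\end{align*}
Substitute $s+t-\sigma=\vartheta t$ with $\vartheta\in(0,1)$. Then \eqref{weak0} and dominated convergence show that
\begin{equation}\label{eh}
\lim_{t\to0}\int_0^{T-t}\E\,e_h(s,t)\dl s=0 .
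\end{equation}

Let $0<\delta<1$, and suppose that $\|G(u(s))w-h\|<\delta$ on $B\in\cF_s$. We claim that
\begin{equation}\label{basic}
t^{\kappa-2}\,\E\big[\one_{B\cap N}\Lambda(t)G(u(s))w\big]\le C\Big(\wP(B)+\frac{\wP(B\setminus N)}t\Big)^{1/2}\Big(\E\one_B\big(\delta^2+e_h(s,t)\big)\Big)^{1/2}.
\end{equation}
To prove this, insert \eqref{X} into \eqref{local}, and let first $\eps\to0$ and then $\tau\to0$. The term with $\iota\,G(u)w$ tends to $\E[\one_{B\cap N}\Lambda(t)G(u(s))w]$, and the term with $f_2$ tends to zero. The stochastic integral has mean zero on $B$, so in its term we may replace $\one_{B\cap N}$ by $-\one_{B\setminus N}$.

For $\sigma>s$, the contribution of $\iota\,G(u)w$ to $Y(\sigma)$ tends to $e^{-(\sigma-s)A}G(u(s))w$ in $L_2(\Omega)$ as $\tau\to0$. Estimating the other contributions by \eqref{gron}, we get
\[\limsup_{\tau\to0}\limsup_{\eps\to0}\frac1t\,\E\one_B\int_s^{s+t}\|Y-h\|^2\dl\sigma\le C(\delta^2+o_h(t))\,\wP(B).\]
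By the Lipschitz property, $\|f_1-F_h^\eps\|+\|g_1-G^\eps_h\|_{L_2(\ell_2)}\le C\|Y-h\|$. So we may replace $f_1$ and $g_1$ by $F^\eps_h$ and $G^\eps_h$. In the limit, the errors are at most
\[Ct^{2-\kappa}\wP(B)^{1/2}\quad\text{and}\quad Ct^{3/2-\kappa}\wP(B\setminus N)^{1/2},\]
respectively, times $((\delta^2+o_h(t))\wP(B))^{1/2}$. The resulting expressions are bounded linear functionals of $F^\eps_h$ and $G_h^\eps$, so we can pass to the weak limits. The Cauchy--Schwarz inequality and It\^o's isometry bound the limits by the same two factors times $(\E\one_Be_h(s,t))^{1/2}$. This proves \eqref{basic}.

\medskip\noindent\emph{Step 4: Conclusion.} Fix a rational $t_0\in(0,T)$. We have
\[A\int_{t_0}^tu\dl\sigma=u(t_0)-u(t)+\int_{t_0}^tF(u)\dl\sigma+\int_{t_0}^tG(u)\dl W.\]
Hence $t\mapsto c(\int_{t_0}^tu\dl\sigma)$ is continuous and adapted, and its derivative is $\Phi_j$. Therefore
\[\zeta=T\wedge\inf\Big\{t>t_0:c\Big(\int_{t_0}^tu\dl\sigma\Big)\neq0\Big\}\]
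is a stopping time. For $s>t_0$ we have $\{s<\zeta\}\setminus N_{s,t}\subset\{s<\zeta<s+t\}$, and so
\begin{equation}\label{exit}
\int_{t_0}^{T-t}\wP\big(\{s<\zeta\}\setminus N_{s,t}\big)\dl s\le t .
\end{equation}

Let $(h_i)$ and $(w_l)$ be dense sequences in $L_2$ and $\ell_2$. Fix $\beta>0$, $0<\delta<1$ and $m\in\N$. For $t_0<s<T-t$, let $B_{s,t}\in\cF_s$ be the event that $s<\zeta$ and that, for some $i\le m$ and some $l$,
\[\|G(u(s))w_l-h_i\|<\delta\quad\text{and}\quad\Lambda(t)G(u(s))w_l>\beta t^{2-\kappa}.\]
Partition $B_{s,t}$ according to the first such pair $(i,l)$, and apply \eqref{basic} to each piece. Sum over the pieces and integrate in $s$. The Cauchy--Schwarz inequality and \eqref{exit} give
\[
\beta\Big(\int_{t_0}^{T-t}\wP(B_{s,t})\dl s-t\Big)\le C\Big(\delta^2+\sum_{i\le m}\int_0^{T-t}\E\,e_{h_i}(s,t)\dl s\Big)^{1/2}.
\]
By \eqref{eh} and Fatou's lemma, the set of $(\omega,s)$ such that $\omega\in B_{s,1/n}$ for all large $n$ has measure at most $C\delta/\beta$. These sets increase with $m$.

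Their union over $m$ contains every $(\omega,s)$ with $t_0<s<\zeta$ for which some $h$ in the closure of the range of $G(u(s))$ satisfies $\liminf_{t\to0}t^{\kappa-2}\Lambda(t)h>\beta$. Let $\delta\to0$ and then $\beta\to0$. By \eqref{resp}, the pairs $(\omega,s)$ with $t_0<s<\zeta$ and $u(s)$ active at $V_j$ form a null set.

Every $s\in(0,T)\setminus\supp\Phi_j$ satisfies $t_0<s<\zeta$ for some rational $t_0$. This proves the first assertion. If every $v$ is active, then the open set $(0,T)\setminus\supp\Phi_j$ is almost surely null, hence empty. The last assertion follows from the observation preceding \eqref{active}. \qed

\end{document}
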